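\documentclass[letterpaper,11pt]{article}

\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\ensuremath{\mathrm{OPT}}\xspace}
\newcommand{\ALG}{\ensuremath{\mathrm{ALG}}\xspace}
\newcommand{\BIT}{\ensuremath{\mathrm{BIT}}\xspace}
\newcommand{\MTF}{\ensuremath{\mathrm{MTF}}\xspace}
\newcommand{\COMB}{\ensuremath{\mathrm{COMB}}\xspace}
\newcommand{\EE}{\mathbb{E}}

\title{Long Lists Help \BIT, but No Projective\\ List Accessing Algorithm Beats $8/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Randomized list accessing algorithms are nearly always analyzed one pair of
items at a time, in the partial cost model. The upper bounds obtained in this
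way hold in the standard model of Sleator and Tarjan. The lower bounds use
lists with two items and do not carry over. We answer two questions that this
has left open.

First, we prove that no projective algorithm has competitive ratio below $8/5$
in the standard model. This is tight, since \COMB is projective. Amb\"uhl,
G\"artner, and von Stengel proved the bound for the partial cost model, and in
the standard model only Teia's general bound of $3/2$ was available. Second, we
prove that the classical bound of $7/4$ for \BIT, which is tight in the partial
cost model, is not tight in the standard model. The ratio of \BIT was known to
lie between $1.625$ and $1.75$. We place it between $1+1/\sqrt2\approx1.707$
and $\sqrt3\approx1.732$. Both results come from viewing a request sequence as
a merge of simpler ones and comparing the cost between the merged sequences
with the cost inside them.
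\end{abstract}

\section{Introduction}

We study how much of what is known about lists with two items remains true for
long lists. With two items, an adversary can repeat the request pattern that
hurts an algorithm most. In a long list, it has to produce that pattern for
almost all pairs of items at once, and this may be impossible. We show that the
adversary retains enough freedom to defeat every projective algorithm, but not
enough to force \BIT to its two-item ratio.

\subsection{List Accessing and Competitive Analysis}

In the List Accessing problem~\cite{ST85}, also called List Update, an
algorithm keeps $\ell$ items in a linear list and serves a sequence of requests
to them. Accessing the item in position $i$ costs $i$. After the access, the
item may be moved any distance toward the front without charge. These are
\emph{free exchanges}. Any other exchange of two neighboring items is a
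\emph{paid exchange} and costs~$1$. We call this the \emph{standard model}.

An online algorithm serves each request without knowing the later ones. Let
$\OPT(\sigma)$ be the least cost of serving $\sigma$ offline from the same
initial list. A randomized algorithm \ALG is \emph{$c$-competitive} if, for
every $\ell$, there is a constant $b$ such that
$\EE[\ALG(\sigma)]\le c\,\OPT(\sigma)+b$ for all $\sigma$. Thus, the adversary
is oblivious. If $b=0$ will do, \ALG is \emph{strictly} $c$-competitive. Its
\emph{competitive ratio} is the infimum of the admissible values of~$c$.

Move-to-Front (\MTF) is $2$-competitive~\cite{ST85}, and Irani~\cite{I91}
showed that randomization helps. Reingold, Westbrook, and Sleator~\cite{RWS94}
introduced \BIT. It gives each item an independent, uniformly random bit. A
request complements the bit of the item, and the item is moved to the front if
the bit becomes~$1$. They proved that \BIT is $\frac74$-competitive. The
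algorithm \COMB~\cite{ASW95} is a random choice between \BIT and Albers's
\textsc{Timestamp}~\cite{A98}, and it is $\frac85$-competitive. Teia~\cite{T93}
proved a lower bound of $\frac32$ for all algorithms. A recent account of these
bounds can be found in~\cite{ALS26}.

\subsection{List Factoring and the Partial Cost Model}

In the \emph{partial cost model}, an access to position $i$ costs $i-1$. The
cost is then a sum over pairs of items, which is the basis of the \emph{list
factoring} technique~\cite{BM85,BE98}. The technique applies to
\emph{projective} algorithms. A deterministic algorithm is projective if, for a
fixed initial list, the relative order of any two items $x$ and $y$ after a
sequence $\sigma$ depends only on the subsequence $\sigma_{xy}$ of requests to
$x$ and $y$. A randomized algorithm is projective if it is a distribution over
such algorithms. \MTF, \textsc{Timestamp}, \BIT, and \COMB are all projective.

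Amb\"uhl, G\"artner, and von Stengel~\cite{AGS13} characterized the projective
algorithms and proved that none of them has a ratio below $\frac85$ in the
partial cost model. Their sequences consist of long runs of requests to two
items. In the standard model, \OPT pays for every request in these runs, so the
bound is lost. This left open whether some projective algorithm beats \COMB in
the standard model.

The situation for \BIT is similar. In the partial cost model, repeating $yxx$
shows that $\frac74$ is its exact ratio. In the standard model, the best lower
bound we know of is $\frac{13}{8}$, due to Albers and
Mitzenmacher~\cite{AM97}. The difference between the two models usually
disappears on long lists, as noted in~\cite{B25}, so one might expect $\frac74$
to be the answer here, too.

\subsection{Merges of Request Sequences}

Our starting point is the study of distributed list accessing by Boyar, Ellen,
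and Larsen~\cite{BEL18}. They consider sequences over disjoint sets of items,
merged by an adversarial scheduler. The cost of \MTF on a merge has an
\emph{internal} part, from pairs of items in the same sequence, and a
\emph{cross} part, from the other pairs. They make the cross part large by
interleaving blocks that are traversed alternately forward and backward. They
also bound the cross part by a multiple of the internal part, by comparing
products of block sizes with sums of squares.

We apply this comparison to the sequential problem. The troublesome pattern
$xxyxxy\cdots$ is asymmetric, and it is natural to produce it by merging a fast
sequence with a slow one. It then occurs in the cross part only. Our lower
bounds use merges in which that part is large enough, and our upper bound
expresses that the internal part cannot be avoided. We use the viewpoint and
the reversed blocks of~\cite{BEL18}, but none of the lemmas there.

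\subsection{Results}

In Section~\ref{sec:projective}, we determine the best ratio of a projective
algorithm.

\begin{theorem}
\label{thm:projective}
In the standard model, every randomized projective algorithm has competitive
ratio at least $\frac85$. Hence, \COMB is optimal among projective algorithms.
\end{theorem}

The algorithm may depend on $\ell$ and may use paid exchanges.

Section~\ref{sec:pairs} describes how \BIT treats a pair of items. In
Section~\ref{sec:bit}, we prove that \BIT is strictly $\sqrt3$-competitive and
that its ratio is at least $1+1/\sqrt2$. Its ratios in the two cost models are
therefore different, however long the list is. The new ingredient in the upper
bound is a potential for pairs that depends on the ratio of their positions in
\OPT's list. We do not determine the exact ratio of \BIT.
Table~\ref{table:summary} compares the bounds.

\begin{table}[ht]
\begin{center}
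\begin{tabular}{lccc}
\toprule
& Partial cost model & \multicolumn{2}{c}{Standard model} \\
\cmidrule(lr){3-4}
& & Earlier bounds & This paper \\
\midrule
Best projective algorithm & $8/5$ & $[3/2,\ 8/5]$ & $8/5$ \\[1ex]
\BIT & $7/4$ & $[13/8,\ 7/4]$ & $[1+1/\sqrt2,\ \sqrt3]$ \\
\bottomrule
\end{tabular}
\end{center}
\caption{Competitive ratios in the two cost models.}
\label{table:summary}
\end{table}

\section{Projectivity Is a Barrier in the Standard Model}
\label{sec:projective}

Once the numbers of requests to two items are fixed, a projective algorithm
almost always orders them by a simple rule. We construct one merge that is
expensive for every such rule. We then randomize the numbers of requests, so
that the algorithm cannot match its rules to the parts of the merge.

\subsection{The Structure of Projective Algorithms}

The following lemma restates results from~\cite[Section~3]{AGS13}. We include
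their argument to keep the paper self-contained.

\begin{lemma}
\label{lem:structure}
Fix a deterministic projective algorithm. Each pair $(x,i)$ of an item and a
nonnegative integer can be assigned at most one item, its \emph{partner}, such
that the following holds. Suppose $y\ne x$ is not the partner of $(x,i)$, and
$x$ is not the partner of $(y,j)$. Consider the sequences with $i$ requests to
$x$ and $j$ requests to $y$. Either they all leave $x$ and $y$ in the same
order, or there are indices $q$ and $r$ such that the order is determined by
whether the $q$th request to $x$ precedes the $r$th request to $y$.
\end{lemma}

\begin{proof}
Call an index $q$ \emph{sensitive for $(x,i)$ against $y$} if there is a
sequence over $\{x,y\}$ with $i$ requests to $x$, in which the $q$th request to
$x$ is next to a request to $y$, and transposing these two requests changes the
final order of $x$ and $y$.

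Suppose that $q$ is sensitive for $(x,i)$ against $y$ and $q'$ is sensitive for
$(x,i)$ against $z$, where $y\ne z$ and $q\ne q'$. Combine the two witnessing
sequences into one over $\{x,y,z\}$ by identifying their requests to $x$. Since
$q\ne q'$, this can be done so that both special pairs of requests remain
adjacent. The first transposition affects only the subsequence on $\{x,y\}$,
and the second only the subsequence on $\{x,z\}$. Applying neither, one, or both
gives all four combinations of orders for these two pairs, while the order of
$y$ and $z$ stays fixed. One of the combinations is cyclic, a contradiction.

Thus, if $(x,i)$ has sensitive indices against two or more items, then it has
only one sensitive index altogether. If it has sensitive indices against
exactly one item, let that item be its partner.

Now consider $(x,i)$ and $(y,j)$ as in the lemma, and assume that the order is
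not always the same. Then some transposition of adjacent requests changes it.
Since neither item is a partner, $(x,i)$ has a unique sensitive index $q$, and
$(y,j)$ has a unique sensitive index $r$. Only the transposition of these two
requests can change the order. If the $q$th request to $x$ precedes the $r$th
request to $y$, we can reach $x^iy^j$ without that transposition, by repeatedly
replacing $yx$ with $xy$. Otherwise, we can reach $y^jx^i$ without it.
\end{proof}

This motivates the following definition. A \emph{rule} orders two items, called
the first and the second. It consists of two integer \emph{offsets}
$\alpha,\beta\ge0$, a direction, and a default order. At any point in a request
sequence, the \emph{key} of the first item is its $(\alpha+1)$st most recent
request, and the key of the second item is its $(\beta+1)$st most recent
request. A key that does not exist is \emph{missing} and counts as older than
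any existing key. A \emph{forward} rule puts the item with the newer key in
front, and a \emph{backward} rule puts the item with the older key in front. If
both keys are missing, the default order is used. A request to one of the two
items \emph{pays} if the other item is in front just before it.

\subsection{The Request Sequence}

Let $R>8$ and $h\ge2$ be integers, and let $\ell=3h$. Divide the items into two
ordered sets, $U$ of size $2h$ and $V$ of size $h$. Let $L_r=2^{r+2}$. A
\emph{pass} over $V$ requests each item of $V$ once, in increasing order.

The sequence $\tau$ begins with $R$ \emph{rounds}. Round $r$ goes through $U$,
in increasing order if $r$ is odd and in decreasing order if $r$ is even, and
requests each item $L_r$ times in a row. It ends with a pass over $V$. After the
last round, $\tau$ has $R$ more passes over $V$. No item is requested more than
$H=2^{R+3}$ times. It is important that $H$ does not depend on $h$.

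\begin{lemma}
\label{lem:opt-tau}
From any initial list, $\tau$ can be served at cost at most
$5Rh^2+\ell^2+\ell H$.
\end{lemma}

\begin{proof}
First arrange the list as $U$ followed by $V$, both in increasing order. During
the rounds, move each requested item of $U$ to the front and leave $V$ in
place. After the rounds, move $V$ to the front. The two rearrangements cost at
most $\ell^2$ in total.

In partial costs, a round costs at most $\binom{2h}{2}\le2h^2$ for $U$ and
$2h^2+\binom h2$ for $V$. Each later pass costs $\binom h2$. The sum is at most
$5Rh^2$. The standard model adds $1$ for each of at most $\ell H$ requests.
\end{proof}

\subsection{Lower Bound for Rules}

Fix a rule. For distinct items $a$ and $b$, let $c(a,b)$ be the number of paying
requests in $\tau_{ab}$ when $a$ is the first item and $b$ is the second. The
\emph{cost of the pair} $\{a,b\}$ is $\frac12(c(a,b)+c(b,a))$, the average over
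the two assignments.

\begin{lemma}
\label{lem:rules}
For every rule, the costs of all pairs add up to at least $8h(h-1)(R-8)$.
\end{lemma}

\begin{proof}
There are three kinds of pairs.
\begin{itemize}
\item There are at least $2h(h-1)$ pairs inside $U$. The subsequence of such a
pair consists of $R+1$ runs, numbered from $0$ to $R$, which alternate between
the two items. Run $0$ has length $L_1$, and run $R$ has length $L_R$. For
$0<r<R$, run $r$ begins in round $r$, ends in round $r+1$, and has length
$L_r+L_{r+1}$. All runs have length at least $8$.
\item There are at least $2h(h-1)$ pairs with $u\in U$ and $v\in V$. Their
subsequence begins with $u^{L_1}v\,u^{L_2}v\cdots u^{L_R}v$.
\item There are $\frac12h(h-1)$ pairs inside $V$. Their subsequence has the
form $(ab)^{2R}$.
\end{itemize}

\emph{Case 1: The rule is forward and $\alpha+\beta\le5$.}

Consider a pair inside $U$ and a run $r\ge1$, consisting of requests to an item
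with offset $\alpha$. The key of the other item lies in run $r-1$, so the first
$\alpha+1$ requests of run $r$ pay. Under the other assignment, the first
$\beta+1$ requests pay. The cost of the pair is at least
$R(1+\frac{\alpha+\beta}{2})$.

Consider $u\in U$ and $v\in V$. In each round, the request to $v$ pays, because
the key of $u$ lies in the run just before it. If $v$ has offset $0$ and $u$
has offset $d$, then the first $d+1$ requests to $u$ also pay in every round
except the first.

Consider a pair inside $V$. Under a forward rule, an item that is requested
while in front stays in front. Hence, at least one of the two requests in each
pass pays, and the cost is at least $2R$. If $\alpha=\beta$, then, after
$\alpha+1$ passes, the item requested most recently always has the newer key,
so every request pays. For $\alpha=\beta\le1$, the cost is therefore at least
$4R-4$.

Table~\ref{table:rules} lists the resulting bounds. The last column weights the
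three kinds of pairs by $2$, $2$, and $\frac12$. It is at least $8$ in every
row, as required.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcccc}
\toprule
Offsets & Inside $U$ & Between $U$ and $V$ & Inside $V$ & Weighted sum \\
\midrule
$0$ and $0$ & $1$ & $2$ & $4$ & $8$ \\
$0$ and $1$ & $3/2$ & $2$ & $2$ & $8$ \\
$1$ and $1$ & $2$ & $1$ & $4$ & $8$ \\
$0$ and $2$ & $2$ & $5/2$ & $2$ & $10$ \\
$3\le\alpha+\beta\le5$ & $5/2$ & $1$ & $2$ & $8$ \\
\bottomrule
\end{tabular}
\end{center}
\caption{Lower bounds on the cost of a pair under a forward rule, divided by
$R-8$.}
\label{table:rules}
\end{table}

\emph{Case 2: The rule is backward or $\alpha+\beta\ge6$.}

It suffices to show that each pair inside $U$ has cost at least $4(R-8)$. For
$2\le r\le R-1$, call an offset \emph{short} if it is less than $L_{r-1}$ and
\emph{long} if it is at least $8L_{r-1}$. Both items have had at least $L_{r-1}$
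requests before run $r$, and each has had fewer than $2L_{r+1}=8L_{r-1}$
requests by its end. Throughout run $r$, an item with a short offset therefore
has a key, and an item with a long offset does not.

An offset is neither short nor long for at most three values of $r$. So there
are at least $R-8$ values of $r$ for which each offset is short or long. Fix
one, and let $a$ be the item requested in run $r$. We show that this run has at
least $8$ paying requests in total over the two assignments.

If some offset is long, the order does not change during the run, and it is
reversed when the assignment is reversed. Under one assignment, the entire run
pays.

If both offsets are short, the key of the item other than $a$ lies in run
$r-1$. For a forward rule, the two assignments give
$(\alpha+1)+(\beta+1)\ge8$ paying requests. For a backward rule, the key of $a$
lies in run $r$ once $L_{r-1}$ requests of the run have been made. All the
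remaining requests pay, and there are more than $8$ of them.
\end{proof}

\subsection{Lower Bound for Algorithms}

As in~\cite{AGS13}, we conceal the position in the sequence by a prefix of
random length. In the standard model, \OPT has to pay for this prefix. That
cost is negligible because the number of requests per item does not grow with
$\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Let $Z>H$ be an integer. A random \emph{block} is formed as follows. For each
item $x$, choose $N_x$ uniformly from $\{1,\ldots,Z\}$, and choose a uniformly
random permutation $\pi$ of the items, all independently. The block starts with
a \emph{prefix} that goes through the items in a fixed order and requests each
$x$ exactly $N_x$ times in a row. It continues with $\pi(\tau)$, the sequence
$\tau$ with its items renamed by $\pi$.

\MTF serves the prefix at cost at most $\ell^2+\ell Z$. By
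Lemma~\ref{lem:opt-tau}, any block can be served offline, from any list, at
cost at most
\[
C_{\mathrm{off}}=(5R+18)h^2+3h(H+Z).
\]

Fix a deterministic projective algorithm and any sequence $\sigma_0$ that it
has already served. We bound its expected cost on one more block. A paid
exchange advances an item by at most one position. Hence, each request costs at
least the number of items in front of the requested item at the end of the
previous request. We count these items pair by pair.

For each unordered pair of items, fix names $x$ and $y$ for its members. Let
$i_0$ and $j_0$ be their numbers of requests in $\sigma_0$. A \emph{situation}
consists of such a pair and of integers $i$ and $j$ with
\[
i_0+H<i\le i_0+Z \qquad\text{and}\qquad j_0+H<j\le j_0+Z.
\]
It is \emph{ordinary} if $y$ is not the partner of $(x,i)$ and $x$ is not the
partner of $(y,j)$. There are $\binom\ell2(Z-H)^2$ situations, and at most
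$\ell(Z-H)^2$ of them are not ordinary.

Fix an ordinary situation. We claim that a single rule, with $x$ as the first
item, describes the order of $x$ and $y$ whenever their total numbers of
requests are $i$ and $j$ at a point of $\pi(\tau)$. Here, the rule sees only
the requests in $\pi(\tau)$.

If Lemma~\ref{lem:structure} gives a constant order, take $\alpha=\beta=H$ and
use that order as the default. Otherwise, let $q$ and $r$ be the indices from
the lemma, and take $\alpha=i-q$ and $\beta=j-r$, with the appropriate
direction. The $q$th request to $x$ is the key of $x$ if it lies in
$\pi(\tau)$. If it lies earlier, the key is missing. The same holds for $y$. If
both requests lie before $\pi(\tau)$, then each lies in $\sigma_0$ or in the
prefix, according to whether $q\le i_0$ and whether $r\le j_0$. Their order is
then determined by $\sigma_0$ and the fixed order of the prefix, and this gives
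the default. The claim follows.

Now take distinct items $a$ and $b$ and a request in $\tau_{ab}$. Suppose it is
preceded by $s$ requests to $a$ and $t$ requests to $b$. Since $s,t\le H$, the
event
\[
\pi(a)=x,\qquad \pi(b)=y,\qquad N_x=i-i_0-s,\qquad N_y=j-j_0-t
\]
has probability exactly $1/(\ell(\ell-1)Z^2)$. On this event, the renamed
request is made in the fixed situation, and it contributes $1$ to our count if
it pays under the rule. By Lemma~\ref{lem:rules}, the expected contribution of
the situation is
\[
\frac{1}{\ell(\ell-1)Z^2}\sum_{a\ne b}c(a,b)
\ \ge\ \frac{8h(h-1)(R-8)}{\binom\ell2 Z^2}.
\]
A request and an item in front of the requested item belong to at most one
situation. Summing over the ordinary situations, the expected cost of the block
is at least
\[
C_{\mathrm{on}}=\Bigl(1-\frac{2}{\ell-1}\Bigr)\Bigl(1-\frac HZ\Bigr)^2\,
8h(h-1)(R-8).
\]

This holds for every $\sigma_0$ and every deterministic projective algorithm.
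Thus, a randomized projective algorithm has expected cost at least
$mC_{\mathrm{on}}$ on $m$ independent blocks, and hence also on some fixed
sequence of $m$ blocks. \OPT pays at most $mC_{\mathrm{off}}$ on that sequence.
Since $m$ is arbitrary, the competitive ratio is at least
$C_{\mathrm{on}}/C_{\mathrm{off}}$. Letting first $h$, then $Z$, and finally
$R$ tend to infinity gives $\frac85$.
\end{proof}

\section{\BIT and Pairs of Items}
\label{sec:pairs}

We use the usual pairwise description of \BIT~\cite{ASW95,BE98}. Imagine that,
before the input starts, every item is requested twice in a row without charge,
proceeding from the back of the list to the front. This restores both the list
and the bits. We may therefore assume that every item has been requested at
least twice.

The \emph{state} of an ordered pair $(x,y)$ is the unique string among
\[
xx,\quad xyx,\quad yyx,\quad xxy,\quad yxy,\quad yy
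\]
that is a suffix of the requests to $x$ and $y$ so far. If $x$ is ahead of $y$
in the initial list, the pair starts in state $xx$.

\begin{lemma}
\label{lem:prob}
In these six states, the probability that $y$ is ahead of $x$ in \BIT's list is
$0$, $\frac14$, $\frac12$, $\frac12$, $\frac34$, and $1$, respectively.
\end{lemma}

\begin{proof}
\BIT's list is ordered by the times at which the items were last moved to the
front. For each item, this happened at its last or its second to last request,
each with probability $\frac12$, independently of the other items. In state
$xx$, item $x$ was certainly moved later than $y$. In state $xyx$, item $y$ was
moved later exactly if $y$ was moved at its last request and $x$ was not. In
state $yyx$, it was moved later exactly if $x$ was not moved at its last
request. The other three states are symmetric.
\end{proof}

The \emph{charge} of a request to a pair containing the requested item is the
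probability that the other item of the pair is ahead of it. \BIT's expected cost
for a request is $1$ plus the sum of its charges.

\section{The Competitive Ratio of \BIT}
\label{sec:bit}

Suppose that \OPT keeps $x$ ahead of $y$, so that this pair costs it $1$ per
request to $y$. If the requests to $x$ and $y$ alternate, \BIT is charged
$\frac34+\frac34=\frac32$ per request to $y$. If every request to $y$ has at
least two requests to $x$ on either side, \BIT is charged
$1+\frac12+\frac14=\frac74$. The question is how much of the cost can be of the
second kind.

\subsection{Lower Bound}

We merge cyclic sequences whose speeds decrease by factors of $2$, while their
numbers of items increase by factors of about $\sqrt2$.

\begin{theorem}
\label{thm:bit-lower}
In the standard model, the competitive ratio of \BIT is at least $1+1/\sqrt2$.
\end{theorem}

\begin{proof}
Let $k$ and $N$ be large integers. Put $u_0=0$ and
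$u_i=\lfloor N2^{i/2}\rfloor$ for $1\le i\le k$. The list has $u_k$ items.
Group $i$ consists of the $n_i=u_i-u_{i-1}$ items initially in positions
$u_{i-1}+1,\ldots,u_i$, and $A_i$ is the sequence that requests them once each,
in this order. Define $B_1=A_1$ and $B_i=B_{i-1}B_{i-1}A_i$. The input consists
of $m$ copies of $B_k$. Each copy contains $2^{k-i}$ copies of $A_i$. Let
\[
X=\sum_{i=1}^k2^{k-i}n_iu_{i-1}
\qquad\text{and}\qquad
Y=\sum_{i=1}^k2^{k-i}\,\frac{n_i^2}{2}.
\]
An algorithm that never changes the list pays $X+Y+\sum_i2^{k-i}n_i/2$ per copy
of $B_k$. For fixed $k$, the last term is $O(N)$.

Two items in the same group are requested alternately. Apart from the first
few copies, each copy of $A_i$ therefore contributes
$n_i+\frac32\binom{n_i}{2}\ge\frac32\cdot\frac{n_i^2}{2}$ to \BIT's expected
cost, counting $1$ per request and the charges inside the group.

Now let $x$ be in group $i$ and $y$ in group $j>i$. Each copy of $A_j$ directly
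follows $B_{j-1}B_{j-1}$, which requests $x$ at least twice and does not request
$y$. So every request to $y$ but the last accounts for a charge of $\frac74$ to
this pair.

\BIT's expected cost is thus at least $m(\frac74X+\frac32Y)$, minus a term
independent of $m$. As $N$ tends to infinity,
\[
\frac{X}{2^kN^2}\to(k-1)\,\frac{\sqrt2-1}{2}
\qquad\text{and}\qquad
\frac{Y}{2^kN^2}\to\frac12+(k-1)\,\frac{(\sqrt2-1)^2}{4}.
\]
If $k$ then tends to infinity, $X/(X+Y)$ tends to $2(\sqrt2-1)$. The competitive
ratio is at least
\[
\frac32+\frac14\cdot2(\sqrt2-1)=1+\frac1{\sqrt2}. \qedhere
\]
\end{proof}

\subsection{Upper Bound}

\subsubsection{Idea of the Proof}

Assume for now that \OPT never changes its list, and let $x$ be ahead of $y$ in
that list. The classical analysis assigns an amortized charge of $\frac74$ to
each request to $y$ and nothing to requests to $x$. But the expensive pattern
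needs two requests to $x$ for each request to $y$. It turns out that we can
instead assign $\frac54$ to each request to $y$ and $\frac14$ to each request to
$x$.

With two items in the partial cost model, the second scheme is useless, since
requests to $x$ are free for \OPT. In a long list, \OPT pays almost as much for
$x$ as for $y$ if their positions are close. So we use the second scheme for
pairs whose positions are within a factor $\gamma$ of each other. A request to
position $j$ then saves $\frac12$ on about $(1-1/\gamma)j$ pairs and loses
$\frac14$ on about $(\gamma-1)j$ pairs. This is a net gain when $1<\gamma<2$.
The best choice, $\gamma=\sqrt2$, gives the constant in
Theorem~\ref{thm:bit-lower}.

When \OPT exchanges items, some pairs switch schemes, and the potential can
rise. The classical analysis needs only $\frac32$ per exchange, so there is some
room to pay for this. We use the second scheme with a weight $\mu<1$, chosen to
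balance accesses against exchanges.

\subsubsection{Proof of the Upper Bound}

The two schemes correspond to the functions $\varphi$ and $\psi$ on states in
Table~\ref{table:potential}. The first is a pairwise form of the classical
analysis~\cite{RWS94}. Note that
\begin{equation}
\label{eq:difference}
0\le\varphi(s)-\psi(s)\le\tfrac12 \qquad\text{for every state } s.
\end{equation}
For $0\le\lambda\le1$, let $\varphi_\lambda=(1-\lambda)\varphi+\lambda\psi$.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccc@{\hspace{2em}}cccc@{\hspace{2em}}cccc}
\toprule
& & & \multicolumn{4}{c}{Request to $x$} & \multicolumn{4}{c}{Request to $y$}\\
\cmidrule(r{2em}){4-7}\cmidrule{8-11}
State & $\varphi$ & $\psi$ & Next & Charge & $a_\varphi$ & $a_\psi$
& Next & Charge & $a_\varphi$ & $a_\psi$ \\
\midrule
$xx$  & $0$ & $0$ & $xx$ & $0$ & $0$ & $0$
      & $xxy$ & $1$ & $\frac74$ & $\frac54$ \\
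$xyx$ & $\frac14$ & $0$ & $xx$ & $\frac14$ & $0$ & $\frac14$
      & $yxy$ & $\frac34$ & $\frac32$ & $\frac54$ \\
$yyx$ & $\frac12$ & $\frac14$ & $xx$ & $\frac12$ & $0$ & $\frac14$
      & $yxy$ & $\frac12$ & $1$ & $\frac34$ \\
$xxy$ & $\frac34$ & $\frac14$ & $xyx$ & $\frac12$ & $0$ & $\frac14$
      & $yy$ & $\frac12$ & $\frac54$ & $\frac54$ \\
$yxy$ & $1$ & $\frac12$ & $xyx$ & $\frac34$ & $0$ & $\frac14$
      & $yy$ & $\frac14$ & $\frac34$ & $\frac34$ \\
$yy$  & $\frac32$ & $1$ & $yyx$ & $1$ & $0$ & $\frac14$
      & $yy$ & $0$ & $0$ & $0$ \\
\bottomrule
\end{tabular}
\end{center}
\caption{Potentials and transitions. The entries $a_\varphi$ and $a_\psi$ are
the charge plus the change in $\varphi$ and $\psi$, respectively.}
\label{table:potential}
\end{table}

\begin{lemma}
\label{lem:pair}
Consider an ordered pair $(x,y)$ with potential $\varphi_\lambda$.
\begin{description}
\item[(a)] For a request to $x$, the charge plus the change in potential is at
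most $\lambda/4$.
\item[(b)] For a request to $y$, the charge plus the change in potential is at
most $7/4-\lambda/2$.
\item[(c)] Interchanging the roles of $x$ and $y$ increases the potential by at
most $3/2-\lambda/2$.
\end{description}
\end{lemma}

\begin{proof}
All bounds are linear in $\lambda$, so it is enough to check $\lambda=0$ and
$\lambda=1$. Parts (a) and (b) can be read from Table~\ref{table:potential},
where the charges come from Lemma~\ref{lem:prob}. Interchanging the roles swaps
$xx$ with $yy$, $xyx$ with $yxy$, and $yyx$ with $xxy$. The respective
differences are $\frac32,\frac34,\frac14$ for $\varphi$ and $1,\frac12,0$ for
$\psi$.
\end{proof}

Next, we define how close two positions are. We use areas, which avoids
rounding. Fix $\gamma>1$. For positive integers $i$ and $j$, let $w(i,j)$ be the
area of
\[
\{(s,t)\in[i-1,i]\times[j-1,j] \mid t\le\gamma s\}.
\]
Then $0\le w(i,j)\le1$ and $w(i+1,i)=1$. Also, $w$ is nondecreasing in its first
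argument and nonincreasing in its second. In the next lemma, sums range over all
positive integers satisfying the stated condition.

\begin{lemma}
\label{lem:weights}
For all positive integers $i$ and $j$,
\begin{description}
\item[(a)] $\displaystyle\sum_{k<j}w(k,j)\ge
\Bigl(1-\frac1\gamma\Bigr)\Bigl(j-\frac12\Bigr)-\frac12$,
\item[(b)] $\displaystyle\sum_{k>j}w(j,k)\le(\gamma-1)\Bigl(j-\frac12\Bigr)$,
\item[(c)] $\displaystyle\sum_{k>i+1}\bigl(w(i+1,k)-w(i,k)\bigr)
+\sum_{k<i}\bigl(w(k,i)-w(k,i+1)\bigr)\le\gamma+\frac1\gamma-2+2w(i,i+1)$.
\end{description}
\end{lemma}

\begin{proof}
Computing the areas within a vertical and a horizontal strip gives
\begin{equation}
\label{eq:strips}
\sum_{k\ge1}w(j,k)=\gamma\Bigl(j-\frac12\Bigr)
\qquad\text{and}\qquad
\sum_{k\ge1}\bigl(1-w(k,j)\bigr)=\frac1\gamma\Bigl(j-\frac12\Bigr).
\end{equation}
By the second identity, $\sum_{k<j}w(k,j)\ge(j-1)-(j-\frac12)/\gamma$, which is
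(a). The region with $j-1\le s\le j$ and $0\le t\le s$ has area $j-\frac12$ and
is counted entirely in $\sum_{k\le j}w(j,k)$. Together with the first identity,
this gives (b).

For (c), it follows from~\eqref{eq:strips} that
\[
\sum_{k\ge1}\bigl(w(i+1,k)-w(i,k)\bigr)
+\sum_{k\ge1}\bigl(w(k,i)-w(k,i+1)\bigr)=\gamma+\frac1\gamma.
\]
All terms are nonnegative. The four terms with $k\in\{i,i+1\}$ do not occur in
(c), and they add up to $2w(i+1,i)-2w(i,i+1)=2-2w(i,i+1)$.
\end{proof}

\begin{theorem}
\label{thm:bit-upper}
In the standard model, $\EE[\BIT(\sigma)]\le\sqrt3\cdot\OPT(\sigma)$ for every
list and every request sequence~$\sigma$.
\end{theorem}

\begin{proof}
Let $\gamma=(1+\sqrt3)/2$ and $\mu=1-1/\sqrt3$. Using $1/\gamma=\sqrt3-1$, one
checks that
\begin{equation}
\label{eq:balance}
\frac74-\frac\mu2\Bigl(1-\frac1\gamma\Bigr)+\frac\mu4(\gamma-1)
\ =\ \sqrt3\ =\
\frac32+\frac\mu2\Bigl(\gamma+\frac1\gamma-1\Bigr).
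\end{equation}

We may assume that \OPT uses only paid exchanges. Indeed, if it moves an item
$d$ positions forward after an access, it can instead make $d$ paid exchanges
before the access and save $d$ on the access itself.

For $i<j$, let $s_{ij}$ be the state of $(x,y)$, where $x$ and $y$ are the items
in positions $i$ and $j$ of \OPT's current list. Define
\[
\Phi=\sum_{1\le i<j\le\ell}\varphi_{\mu w(i,j)}(s_{ij}).
\]
This potential is nonnegative, and it is initially $0$, since all the states are
$xx$. It suffices to show, for each access and each exchange by \OPT, that
\BIT's expected cost plus the change in $\Phi$ is at most $\sqrt3$ times the
cost to \OPT.

\emph{Case 1: Both algorithms serve a request to the item in position $j$ of
\OPT's list.}

\OPT pays $j$. By parts (a) and (b) of Lemmas~\ref{lem:pair}
and~\ref{lem:weights}, and by~\eqref{eq:balance}, \BIT's expected cost plus the
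change in $\Phi$ is at most
\begin{align*}
&1+\sum_{k<j}\Bigl(\frac74-\frac\mu2w(k,j)\Bigr)+\sum_{k>j}\frac\mu4w(j,k)\\
&\qquad\le\ 1+\frac74(j-1)
-\frac\mu2\Bigl(1-\frac1\gamma\Bigr)\Bigl(j-\frac12\Bigr)+\frac\mu4
+\frac\mu4(\gamma-1)\Bigl(j-\frac12\Bigr)\\
&\qquad=\ \sqrt3\Bigl(j-\frac12\Bigr)+\frac18+\frac\mu4
\ \le\ \sqrt3\,j.
\end{align*}

\emph{Case 2: \OPT exchanges the items in positions $i$ and $i+1$.}

\OPT pays $1$, and \BIT pays nothing. Write $w_0=w(i,i+1)$. By
Lemma~\ref{lem:pair}(c), the term of the exchanged pair increases by at most
$\frac32-\frac\mu2w_0$.

For $k>i+1$, the states $s_{ik}$ and $s_{i+1,k}$ trade places. Since
$\varphi_\lambda=\varphi-\lambda(\varphi-\psi)$,
inequality~\eqref{eq:difference} shows that the sum of their two terms increases
by at most $\frac\mu2(w(i+1,k)-w(i,k))$. Likewise, for $k<i$, the states
$s_{ki}$ and $s_{k,i+1}$ trade places, and the sum of their terms increases by
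at most $\frac\mu2(w(k,i)-w(k,i+1))$. No other term changes. By
Lemma~\ref{lem:weights}(c) and~\eqref{eq:balance}, the total increase is at most
\[
\frac32-\frac\mu2w_0+\frac\mu2\Bigl(\gamma+\frac1\gamma-2+2w_0\Bigr)
\ \le\ \frac32+\frac\mu2\Bigl(\gamma+\frac1\gamma-1\Bigr)\ =\ \sqrt3.
\]

Summing over all accesses and exchanges completes the proof.
\end{proof}

\section{Concluding Remarks}

On long lists, the adversary cannot place all of the cost in the asymmetric
pattern that is worst for \BIT. This lowers the ratio of \BIT to at most
$\sqrt3$, a bound previously obtained with more elaborate counter
algorithms~\cite{RWS94}. It does not help the best projective algorithm, because
the sequence in Section~\ref{sec:projective} needs only two fifths of the
offline cost to come from that pattern.

The exact ratio of \BIT in the standard model remains open. We do not know
whether it is smaller than $\frac{12}{7}$, the ratio of the mixture of counter
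algorithms in~\cite{AM97}. Potentials that depend on the positions in \OPT's
list may also be useful for other algorithms whose worst two-item pattern is
asymmetric, for example in models where all exchanges are paid.

\end{document}
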